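# A short proof of stable shock formation near simple outgoing plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Speck, Holzegel, Luk and Wong proved that, for the quasilinear wave equation $\Box_{g(\Psi)}\Psi=0$ in two space dimensions, the breaking of a simple plane wave survives perturbations without symmetry. We give a short, self-contained proof of their theorem, for data of the same regularity and with better high-order bounds. We write the characteristics as graphs and commute with coordinate derivatives. One energy estimate, made at top order with the ordinary energy, gives a fixed blowup rate. Taylor's formula in time then gives the non-degenerate bounds, so that no hierarchy of energy estimates is needed.

## 1. Introduction

Lax [L] showed that genuinely nonlinear waves in one space dimension break: the solution stays bounded while its gradient becomes infinite. In more dimensions, the method of characteristics must be coupled to energy estimates that last until the characteristics collapse. Speck, Holzegel, Luk and Wong [SHLW] achieved this near simple plane waves for the Cauchy problem
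$$\Box_{g(\Psi)}\Psi=0,\qquad (\Psi,\partial_0\Psi)|_{t=0}\in H^{19}\times H^{18}. \tag{1.1}$$
The coordinates are $(x^0,x^1,x^2)=(t,x,y)\in\mathbb R\times\mathbb R\times\mathbb T$, and the data are supported in $0\le x\le1$. The components $g_{\alpha\beta}$ are smooth functions of $\Psi$. With $G_{\alpha\beta}=dg_{\alpha\beta}/d\Psi$, the structural assumptions are
$$g(0)=\mathrm{diag}(-1,1,1),\qquad g^{00}\equiv-1,\qquad G_\flat:=(G_{00}+2G_{01}+G_{11})(0)\ne0. \tag{1.2}$$

We reprove their main result, [SHLW, Theorem 15.1], by a much shorter argument. The only result we import is the classical local theory for quasilinear wave equations.

### 1.1. Summary of the main results

The characteristics are the level sets of an eikonal function $u$. They have a null generator $L$, and their spacing is measured by a function $\mu$. The precise result is Theorem 8.2.

> **Rough statement.** Suppose that the derivatives of the data along the characteristics have size $\mathring\epsilon$, and that $\mathring\epsilon$ is small enough in terms of the transversal derivatives. Then the solution persists until $\mu$ vanishes, which happens at about the time predicted by the one-dimensional theory. The gradient of $\Psi$ blows up like $1/\mu$ exactly where $\mu$ vanishes. In coordinates adapted to $u$, the solution remains regular below the highest orders.

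**Remark 1.1 (Strength of the result).** Theorem 8.2 contains all the conclusions of the original theorem; see Remark 7.2. The non-degenerate $L^2$ bounds reach order $14$ instead of $12$, and the top-order rate improves from $(\min\mu)^{-5.9}$ to $(\min\mu)^{-9/4}$. As in [S], we also allow the amplitude of $\Psi$ to be larger than $\mathring\epsilon$.

### 1.2. Overview of the analysis

1. *Graph coordinates.* We write the characteristics as $x=h(t,u,y)$ and differentiate only with coordinate vectorfields. These commute, and no deformation tensors or curvature identities arise. The transversal derivatives solve a linear ODE along $L$.

2. *One energy estimate.* For a top-order tangential derivative $\psi$ of $\Psi$, we use the ordinary energy $\int|\partial\psi|^2\,dx\,dy$, plus one term that controls the top derivatives of $h$. Its flux through a characteristic controls both tangential derivatives of $\psi$ with no factor of $\mu$, and so absorbs most errors. What remains is an explicit quadratic form, bounded by $3|L\mu|/\mu$ times the energy density. We have $|L\mu|/\mu\le1/\tau+C$, where $\tau$ is roughly the time left before $\mu$ can vanish. Hence the energy is $O(\tau^{-7/2})$.

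3. *Taylor's formula.* Since $\partial_t$ is one of our commutators, lower derivatives are time integrals of higher ones. Two integrations remove the singularity $\tau^{-7/4}$ of the $L^2$ norms.

### 1.3. Comparison with previous work

Alinhac [A] gave the first constructive proof of shock formation without symmetry, using a change of variables of the type in Step 1 and a Nash–Moser iteration. Christodoulou [C] avoided the loss of derivatives by means of "modified quantities", whose key cancellation appears in Klainerman–Rodnianski [KR]. He recovered the low-order bounds by a descent scheme, with a separate energy estimate at each order.

The proof in [SHLW] follows that route. It uses two kinds of modified quantities, a coercive spacetime integral, a fine bound for the transversal derivative of $\mu$, and a Gronwall argument with sharp constants for eighteen energies. Luk and Speck [LS], treating the Euler equations, dispense with the sharp constants but keep the hierarchy. Recent work such as [KWYY] still rests on Christodoulou's framework.

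The closest work in method is that of Shkoller and Vicol [SV]. For the Euler equations with non-degenerate data, they use graph coordinates and weighted energies to obtain $H^7$ bounds without a descent scheme. Their much longer analysis also goes beyond the first singular time.

Our geometric objects come from [C, SHLW], and the graph coordinates and vanishing weights from [A, SV]. The quantity $m$ of Section 6 is the principal part of Christodoulou's modified quantity. Placing it inside the energy is in the spirit of the differentiated Riemann variables of [SV]. To our knowledge, the energy of Step 2 and the replacement of the descent scheme by Step 3 are new in this problem.

## 2. Geometric Setup

In this section, we recall the standard geometric objects and derive the equations in graph coordinates.

### 2.1. The eikonal function and the geometric vectorfields

Let $u$ solve
$$g^{\alpha\beta}\partial_\alpha u\,\partial_\beta u=0,\qquad \partial_0u>0,\qquad u|_{t=0}=1-x. \tag{2.1}$$
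By finite speed of propagation, $\Psi=0$ and $u=1+t-x$ where $u\le0$. We fix $U_0\in(0,1]$ and work in $0\le u\le U_0$.

The curve on which $t$ and $u$ take given values is $\ell_{t,u}$. We put $\Sigma_t^u=\bigcup_{0\le u'\le u}\ell_{t,u'}$ and $\mathcal P_u^t=\bigcup_{0\le t'\le t}\ell_{t',u}$. Define
$$\mu=\frac{-1}{g^{0\beta}\partial_\beta u},\qquad L^\alpha=-\mu g^{\alpha\beta}\partial_\beta u,\qquad X^\alpha=-g^{0\alpha}-L^\alpha,\qquad \breve X=\mu X,$$
and $\mu_\star(t,u)=\min_{\Sigma_t^u}\mu\le1$. Then $Lt=\breve Xu=1$ and $Lu=\breve Xt=0$.

Let $E$ be the unit tangent of $\ell_{t,u}$, and let $Y=g(\partial_2,E)E$. The vectorfields $L+X$, $X$, $E$ form an orthonormal frame. Let $\chi$ be the restriction of $\frac12\mathcal L_Lg$ to $\ell_{t,u}$. The *geometric coordinates* are $(t,u,\vartheta)$, where $L\vartheta=0$ and $\vartheta|_{t=0}=y$.

A *string* is a composition of $L$, $Y$ and $\breve X$. We use the following notation.

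- $\mathscr Z^{N;M}$ is a string of length $N$ with at most $M$ factors $\breve X$, and $\mathscr P^N=\mathscr Z^{N;0}$.
- $\mathscr Z_*^{N;M}$ must in addition contain $L$ or $Y$.
- $\mathscr P_*^N$ must in addition contain $Y$ or two factors $L$.
- A superscript $[1,N]$ or $\le N$ indicates the array of all such strings with length in that range.

### 2.2. The equations in graph coordinates

We write the level sets of $u$ as $x=h(t,u,y)$. From now on $\partial_t,\partial_u,\partial_y$, and the corresponding subscripts, refer to the coordinates $(t,u,y)$. The letter $D$ stands for $D_0=\partial_t$ or $D_2=\partial_y$, and $a,b$ range over $\{0,2\}$. Integrals are taken with respect to $dt$, $du$, $dy$. Set
$$\eta=h_y,\qquad J=-h_u,\qquad W=(\Psi,\eta).$$
The letter $f$ denotes a smooth function of $W$ that may change at each occurrence. Sums of terms of the same form are left implicit.

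We have $J\,du=\omega_\alpha dx^\alpha$ with $\omega=(h_t,-1,\eta)$. Thus (2.1) is a quadratic equation for $h_t$, and we let $\lambda(W)$ be its root near $1$. With $\nu=-g^{0\beta}\omega_\beta$,
$$h_t=\lambda(W),\qquad \mu=J/\nu,\qquad L^\alpha=-g^{\alpha\beta}\omega_\beta/\nu. \tag{2.2}$$
So $\nu$, $L^\alpha$, $X^\alpha$ and $c:=\frac12G_{LL}$ are functions of $W$. Since $\partial_y=\partial_2+\eta\partial_1$, we get
$$L=\partial_t+v\partial_y,\qquad \breve X=\partial_u+\mu\xi\partial_y,\qquad E=\sigma\partial_y,\qquad Y=\tilde\sigma\partial_y, \tag{2.3}$$
where $v,\xi,\sigma,\tilde\sigma$ are functions of $W$.

Fix $\alpha_0>0$, depending only on $g$, so small that the following hold for $|\Psi|,|\eta|\le4\alpha_0$: the metric $g$ is Lorentzian with $\{t=\text{const}\}$ spacelike, all the above functions are smooth, and each of $\nu^{-1}$, $\sigma$, $\tilde\sigma$, $G_{LL}/G_\flat$ is within $\frac18$ of $1$.

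**Lemma 2.1 (The equations).** *Solutions of (1.1) and (2.1) satisfy*
$$L\eta=-\nu c\,\Psi_y,\qquad LJ=\nu c\,\Psi_u, \tag{2.4}$$
$$2L\Psi_u-\mu g^{ab}D_aD_b\Psi-\nu^{-1}\sigma^2\Psi_u\eta_y=f\,\Psi_uD\Psi+Jf\,D\Psi D\Psi, \tag{2.5}$$
$$L\mu=c\breve X\Psi+\mu fD\Psi,\qquad \operatorname{tr}\chi=f\eta_y+fD\Psi. \tag{2.6}$$
*Moreover,*
$$g^{ab}D_a\otimes D_b=-L\otimes L-\xi(L\otimes\partial_y+\partial_y\otimes L)+E\otimes E. \tag{2.7}$$

*Proof.* Differentiating $g^{\alpha\beta}\omega_\alpha\omega_\beta=0$ with respect to $\eta$ and $\Psi$ gives $\lambda_\eta=-v$ and $\lambda_\Psi=-\nu c$. Differentiating $h_t=\lambda(W)$ in $y$ and $u$ now gives (2.4). In particular $LW=fD\Psi$. Then (2.6) follows from $\mu=J/\nu$ and $\operatorname{tr}\chi=v_y-L\ln\sigma$. Identity (2.7) is the $(t,y)$ block of $g^{-1}=-L\otimes L-L\otimes X-X\otimes L+E\otimes E$.

Let $\rho(\Psi)=|\det g_{\alpha\beta}|^{1/2}$ and $k^a=\rho(g^{ab}D_bh-g^{a1})=-\rho\nu L^a$. In graph coordinates the volume density is $\rho J$, and $g^{-1}(du,du)=0$. So the divergence form of (1.1) is
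$$\partial_u(k^aD_a\Psi)+D_a(k^a\Psi_u)+D_a(J\rho g^{ab}D_b\Psi)=0.$$
Here
$$\partial_uk^a=-\rho g^{ab}D_bJ+f\Psi_u,\qquad D_ak^a=\rho g^{ab}D_aD_bh+fD\Psi.$$
The two terms containing $DJ$ cancel. Since $L(D_bh)=fD\Psi$, identity (2.7) gives $g^{ab}D_aD_bh=\sigma^2\eta_y+fD\Psi$. Dividing by $-\rho\nu$ yields (2.5). ∎

### 2.3. Jets and monomials

The following bookkeeping handles all the error terms.

**Definition 2.2 (Jets and monomials).** The *jets* are the functions $\partial_u^jD^I\Psi$ and $\partial_u^jD^I\eta$, which have *order* $j+|I|$ and *weight* $j$, and the functions $\partial_u^jJ$, which have order $j$ and weight $j+1$. The *small* jets are all the jets of $\eta$, and the jets of $\Psi$ with $I\ne0$.

A *monomial* is $f$ times a product of jets. Its order and weight are the sums of those of its factors. It is *small* if one of its factors is a small jet. We write $\phi\equiv\phi'$ if $\phi-\phi'$ is a sum of small monomials.

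By (2.2),
$$J_y=-\eta_u,\qquad J_t=-\partial_u\lambda(W),\qquad \eta_t=\partial_y\lambda(W). \tag{2.8}$$
Together with (2.3), these identities give two rules.

**(R1)** Each of $D$, $L$, $Y$ turns a monomial into a sum of monomials of the same weight and one higher order. Each of $\partial_u$, $\breve X$ raises both order and weight by one. Small monomials stay small.

**(R2)** Every monomial $\phi$ satisfies $\partial_y\phi\equiv0$, and hence $Y\phi\equiv0$, $L\phi\equiv\partial_t\phi$, $\breve X\phi\equiv\partial_u\phi$. Also $\partial_tf\equiv0$, $\partial_t\mu\equiv c\Psi_u$ and $\partial_t^2(fJ)\equiv0$.

## 3. Initial Data, Bootstrap Assumptions, and Smallness Assumptions

### 3.1. Assumptions on the data

We assume that on $\Sigma_0^1$,
$$\|\Psi\|_{L^\infty}\le\mathring\alpha<\alpha_0,\qquad \|\breve X^{[1,3]}\Psi\|_{L^\infty}\le\mathring\delta,\qquad \|\mathscr Z_*^{[1,17];3}\Psi\|_{L^\infty},\ \|\mathscr Z_*^{[1,19];3}\Psi\|_{L^2}\le\mathring\epsilon, \tag{3.1}$$
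$$\mathring\delta_*:=\tfrac12\sup_{\Sigma_0^1}\,[G_{LL}\breve X\Psi]_->0. \tag{3.2}$$
Put $T_0=3\mathring\delta_*^{-1}$. Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on $g$ and on upper bounds for $\mathring\delta$ and $T_0$.

**Remark 3.1 (Existence of data).** The hypotheses of [SHLW] are the case $\mathring\alpha=\mathring\epsilon$. Separating the two parameters is useful, because by interpolation $\|\Psi\|_{L^\infty}$ cannot tend to zero while $\mathring\delta$ and $\mathring\delta_*$ stay fixed.

The simple waves $\Psi=\Psi(u)$, $h=1-u+t\lambda(\Psi(u),0)$ are exact solutions whose small jets all vanish. If the profile is smooth, nonzero, supported in $[0,1]$ and of amplitude less than $\alpha_0$, then (3.1) and (3.2) hold with $\mathring\epsilon=0$. Our theorem therefore covers all data supported in $\Sigma_0^1$ that are close to such a wave in $H^{19}\times H^{18}$.

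Until the last step of Section 8, the data are assumed to be smooth.

**Lemma 3.2 (Jets at time zero).** *On $\Sigma_0^1$, the jets of weight $\le3$ and order $\le17$ are $O(1)$, and the small ones are $O(\mathring\epsilon)$. The small jets of weight $\le3$ and order $\le19$ are $O(\mathring\epsilon)$ in $L^2$.*

*Proof.* At $t=0$ we have $J=1$ and $\eta=0$. We argue by induction on the order $n$.

By (2.3), $\partial_y=fY$, $\partial_t=L+fY$ and $\partial_u=\breve X+JfY$. So a jet of $\Psi$ of order $n\ge1$ and weight $\le3$ is a sum of terms $M\cdot\mathscr Z^{k;3}\Psi$ with $k\ge1$, where $M$ is a monomial of weight $\le3$ and order $\le n-k$. If the jet is small, we apply a factor $D$ first, and then every string contains $L$ or $Y$. Now use (3.1) and the induction hypothesis. For $n=18,19$, at most one factor has order above $17$. That factor is small, and we estimate it in $L^2$.

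A jet of $\eta$ without $\partial_t$ vanishes at $t=0$. The other jets of $\eta$ of order $n$ are handled by induction on the number of factors $\partial_t$, using $\eta_t=\lambda_\Psi\Psi_y+\lambda_\eta\eta_y$. ∎

### 3.2. Bootstrap and smallness assumptions

We call the solution *regular on $[0,T)$* if $\Psi$ and $h$ are smooth on $[0,T)\times[0,U_0]\times\mathbb T$ and $J>0$ there. In Sections 4–7 we assume this for some $T\le T_0$, together with the bootstrap assumption
$$|\phi|\le\varepsilon\quad\text{for every small jet }\phi\text{ of weight }0\text{ and order}\le14. \tag{3.3}$$
Here $\mathring\epsilon\le\varepsilon\le1$, and $\varepsilon$ is small in terms of $g$, $\mathring\delta$ and $T_0$. In particular $|\Psi|,|\eta|\le2\alpha_0$. No constant depends on $\varepsilon$, $T$ or $U_0$.

## 4. Preliminary Pointwise Estimates

In this section, we bound the transversal derivatives by solving ODEs along $L$.

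**Proposition 4.1 ($L^\infty$ estimates).** *For $0\le j\le3$, every monomial of weight $\le j$ and order $\le14-2j$ is $O(1)$, and is $O(\varepsilon)$ if it is small.*

*Proof.* It suffices to consider jets. The case $j=0$ is (3.3). Assume the claim for some $j\le2$. By (2.4) and (2.5), the pair $V=(\Psi_u,J)$ solves the linear system
$$LV=MV,\qquad M=\begin{pmatrix}s_1&s_2\\ \nu c&0\end{pmatrix},$$
where $s_1,s_2$ are sums of small monomials of weight $0$ and order $\le2$.

Let $\partial^K$ range over the coordinate derivatives of order $\le12-2j$ with at most $j$ factors $\partial_u$. By the induction hypothesis, all $\partial^KM$ and $\partial^Kv$ are bounded. Thus
$$L\partial^KV=\partial^K(MV)-[\partial^K,v]\,\partial_yV$$
is a closed linear system of ODEs along $L$ with bounded coefficients. Lemma 3.2 and Gronwall's inequality give $\partial^KV=O(1)$.

Now suppose that $\partial^K$ contains $\partial_y$. Then each term on the right contains a $y$-derivative of $V$ or of $M$, and the latter is $O(\varepsilon)$. The data are $O(\mathring\epsilon)$, so Gronwall's inequality gives $\partial^KV=O(\varepsilon)$. Since $\eta_u=-J_y$, this covers the required jets of $\eta$, as well as the jets of $\Psi$ that contain $\partial_y$. For the remaining small jets, differentiate $\partial_t\Psi_u=s_1\Psi_u+s_2J-v\partial_y\Psi_u$. ∎

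**Corollary 4.2 (Product estimate).** *A small monomial of weight $\le1$ and order $\le20$ is bounded by $C|\phi|$, where $\phi$ is one of its small factors.*

*Proof.* At most one factor has order above $10$, and such a factor is small. All the other factors are bounded. ∎

## 5. Sharp Estimates for $\mu$

Proposition 4.1 and (R2) give a constant $C_1\ge1$ such that $|L\mu|\le C_1$ and $|LL\mu|\le C\varepsilon$. Fix $t_1<T$ and $u_1\le U_0$, and define
$$\tau(t)=t_1-t+\mu_\star(t_1,u_1)/C_1.$$

**Lemma 5.1 (Comparison of $\mu$ and $\tau$).** *For $t\le t_1$ and $u\le u_1$,*
$$\tau\le C\mu,\qquad \frac{|L\mu|}{\mu}\le\frac1\tau+C. \tag{5.1}$$

*Proof.* Consider $\phi=\mu+\tau L\mu$ along an integral curve of $L$. We have $\phi(t_1)\ge0$ and $L\phi=\tau LL\mu$, so $\phi\ge-C\varepsilon\tau^2$. Hence $L(\mu/\tau)=\phi/\tau^2\ge-C\varepsilon$. Initially $\mu\ge\frac78$ and $\tau\le T_0+1$, so the first bound follows for small $\varepsilon$. Next,
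$$-\frac{L\mu}{\mu}=\frac1\tau-\frac{\phi}{\tau\mu}\le\frac1\tau+C.$$
Finally, if $L\mu>0$ at some point, then $L\mu\ge-C\varepsilon$ on the whole curve. In that case $\mu\ge\frac12$ and $L\mu/\mu\le2C_1$. ∎

## 6. Energy Estimates

This section contains the core of the proof.

### 6.1. The commuted equations

Let $\mathcal S_n$ be the array of all small jets of weight $\le1$ and order $\le n$, and let $\mathcal S=\mathcal S_{18}$. Put $\underline L=\mu L+2\breve X$. For each $I$ with $|I|=18$, set
$$\psi=D^I\Psi,\quad p=\underline L\psi,\quad q=E\psi,\quad r=L\psi,\quad \zeta=-\frac{\sigma^2}{\nu c}\,\partial_yD^I\eta,\quad m=p-\mu\zeta.$$
Summing over these $I$, define
$$\mathcal A=|\mathcal S|+\sum\big(|p|+|q|+|r|+|m|\big),\qquad \mathcal B=\frac1\mu\sum\big(|p|+|m|\big).$$
Every small jet of $\Psi$ of weight $\le1$ and order $\le19$ is $O(\mathcal A)$. Also $|\zeta|\le\mathcal B$ and $\mu\mathcal B\le\mathcal A$.

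**Lemma 6.1 (The top-order system).** *We have $L\mathcal S=O(\mathcal A)$ and, up to errors $O(\mathcal A)$,*
$$\begin{aligned}Lp&=\mu Eq-(L\mu)\zeta,&\qquad \underline Lq&=Ep,\\ \underline Lr&=\mu Eq-(L\mu)\zeta,& Lq&=Er,\\ Lm&=-2(L\mu)\zeta.\end{aligned} \tag{6.1}$$

*Proof.* Every term of (2.5) is a small monomial of weight $1$ and order $2$. Apply $D^I$, and keep the terms in which all the derivatives fall on $D\Psi_u$, $D^2\Psi$ or $\eta_y$. In the other terms, the jets of $\Psi$ have order $\le19$ and the jets of $\eta$ have order $\le18$. Corollary 4.2 gives
$$2L\psi_u-\mu g^{ab}D_aD_b\psi+c\Psi_u\zeta=O(\mathcal A).$$
By (2.3) and (2.7), the first two terms equal $L\underline L\psi-\mu EE\psi+O(|D\psi|)$. By (2.6), $c\Psi_u=L\mu+O(\mu)$. This proves the equation for $Lp$.

The vectorfields $L,\underline L,E$ have constant $\partial_u$ components. Their commutators are therefore combinations of $\partial_t$ and $\partial_y$, with coefficients bounded by Proposition 4.1. This gives the equations for $\underline Lr$, $\underline Lq$ and $Lq$.

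Next apply $\partial_yD^I$ to $L\eta=-\nu c\Psi_y$. In the lower-order terms, all jets have order $\le19$, and each jet of $\eta$ of order $19$ contains $\partial_y$. Hence
$$L\zeta=Eq+O(\mathcal A+\mathcal B).$$
Subtracting $L(\mu\zeta)$ from $Lp$ cancels $\mu Eq$ and gives the equation for $Lm$.

The bound for $L\mathcal S$ is immediate for the jets of $\Psi$. For a jet $\partial^K\eta$ in $\mathcal S$, apply Corollary 4.2 to $L\partial^K\eta=-\partial^K(\nu c\Psi_y)-[\partial^K,v]\eta_y$. ∎

### 6.2. The top-order estimate

Define the energy and flux densities
$$\mathcal E=|\mathcal S|^2+\sum\Big(\frac{p^2+\frac12m^2}{\mu}+2\mu q^2+\mu r^2\Big),\qquad \mathcal F=2\sum(q^2+r^2).$$
Since $\mu$ is bounded,
$$\mathcal A^2\lesssim\mathcal E+\mathcal F,\qquad \mathcal A^2+\mathcal B^2\lesssim\mathcal E/\mu. \tag{6.2}$$

**Proposition 6.2 (The main a priori estimate).** *For $t\le t_1$ and $u\le u_1$,*
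$$\int_{\Sigma_t^u}\mathcal E+\int_{\mathcal P_u^t}\mathcal F\le C\mathring\epsilon^2\tau(t)^{-7/2}. \tag{6.3}$$
*Consequently,*
$$\|\mathcal S\|_{L^2(\Sigma_t^u)}\lesssim\mathring\epsilon\,\tau(t)^{-7/4},\qquad \|\mathcal A+\mathcal B\|_{L^2(\Sigma_t^u)}\lesssim\mathring\epsilon\,\tau(t)^{-9/4}. \tag{6.4}$$

*Proof.* Multiply the equations (6.1) for $Lp$, $\underline Lq$, $\underline Lr$, $Lq$, $Lm$ by $2p/\mu$, $2q$, $2r$, $2\mu q$, $m/\mu$ respectively, and add. The term $(L\mu)r\zeta$ is $O(\mathcal A\mathcal B)$. We obtain
$$L\Big(\frac{p^2+\frac12m^2}{\mu}+\mu q^2\Big)+\underline L(q^2+r^2)-2E(pq+\mu qr)=-\frac{L\mu}{\mu^2}\,Q+O(\mathcal A^2+\mathcal A\mathcal B),$$
where, because $\mu\zeta=p-m$,
$$Q=p^2+\tfrac12m^2+2(p+m)\mu\zeta=3p^2-\tfrac32m^2.$$
Thus $|Q|\le3(p^2+\frac12m^2)$.

Sum over $I$ and add $L|\mathcal S|^2=O(\mathcal A^2)$. The coefficients of $L$, $E$ and $\underline L=\mu\partial_t+2\partial_u+\mu(v+2\xi)\partial_y$ have bounded $t$- and $y$-derivatives. Passing to divergence form therefore costs $O(\mathcal A^2+\mathcal A\mathcal B)$, and
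$$\partial_t\mathcal E+\partial_u\mathcal F+\partial_y(\cdots)\le3\frac{|L\mu|}{\mu}\mathcal E+C\mathcal A^2+C\mathcal A\mathcal B.$$
By (5.1) and (6.2), $\mathcal B^2\lesssim\mathcal E/\tau$, so $C\mathcal A\mathcal B\le\mathcal E/(2\tau)+C'\mathcal A^2$. Using (5.1) and (6.2) once more, we find a constant $\Lambda$ such that
$$\partial_t\mathcal E+\partial_u\mathcal F+\partial_y(\cdots)\le\frac{7}{2\tau}\mathcal E+\Lambda(\mathcal E+\mathcal F).$$
With $w=\tau^{7/2}e^{-\Lambda(t+u)}$, this says
$$\partial_t(w\mathcal E)+\partial_u(w\mathcal F)+\partial_y(\cdots)\le0.$$
Integrate over $[0,t]\times[0,u]\times\mathbb T$. The flux vanishes at $u=0$, and the initial energy is $O(\mathring\epsilon^2)$ by Lemma 3.2. Since $\tau$ is decreasing, (6.3) follows. Then (5.1) and (6.2) give (6.4). ∎

### 6.3. Non-degenerate estimates

**Corollary 6.3 (Improvement of the bootstrap assumption).** *We have $\|\mathcal S_{16}\|_{L^2(\Sigma_t^u)}\le C\mathring\epsilon$ for all $t<T$ and $u\le U_0$. Moreover, (3.3) holds with $C\mathring\epsilon$ in place of $\varepsilon$.*

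*Proof.* If $\phi$ belongs to $\mathcal S_{16}$, then $\partial_t\phi$ and $\partial_t^2\phi$ belong to $\mathcal S$. Taylor's formula at fixed $(u,y)$, Lemma 3.2, (6.4) and $\tau\ge t_1-t$ give
$$\|\phi\|_{L^2(\Sigma_{t_1}^{u_1})}\lesssim\mathring\epsilon+\int_0^{t_1}(t_1-t)\,\mathring\epsilon\,\tau(t)^{-7/4}\,dt\lesssim\mathring\epsilon.$$
The point $(t_1,u_1)$ was arbitrary, so the first claim follows.

A small jet $\phi$ of weight $0$ vanishes at $u=0$. Hence
$$\|\phi\|_{L^2(\ell_{t,u})}\le\|\partial_u\phi\|_{L^2(\Sigma_t^u)}. \tag{6.5}$$
If $\phi$ has order $\le14$, apply (6.5) to $\phi$ and $\partial_y\phi$, and use $H^1(\mathbb T)\subset L^\infty(\mathbb T)$. ∎

In particular, Proposition 4.1 holds with $\varepsilon=C\mathring\epsilon$.

## 7. Estimates for the Geometric Vectorfields

In this section, we restate our bounds in terms of strings. This is needed only for the statement of the theorem, not for closing the bootstrap.

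Let $\gamma=(\Psi,L^1,L^2)$. Let $\mathbb N_N(t,u)$ be the supremum, over $t'\le t$ and $u'\le u$, of the sum of $\|\mathscr P^{[1,N+1]}\Psi\|_{L^2(\mathcal P_{u'}^{t'})}$ and the $L^2(\Sigma_{t'}^{u'})$ norms of
$$\mathscr Z_*^{[1,N+1];1}\Psi,\quad \mathscr Z_*^{[1,N];1}L^i,\quad \mathscr P_*^{[1,N]}\mu,\quad \mathscr P^{\le N}\operatorname{tr}\chi, \tag{7.1}$$
$$L\mathscr P^{[1,N]}\mu,\quad L\mathscr Z^{\le N;1}L^i,\quad L\mathscr Z^{\le N-1;1}\operatorname{tr}\chi. \tag{7.2}$$

**Proposition 7.1 (Geometric form of the estimates).**

**(a) $L^\infty$ estimates.** *Let $Z$ be a string of length $n$ with $j$ factors $\breve X$, and let $\phi$ be one of $\Psi$, $L^i$, $g_{\alpha\beta}$, $G_{LL}$.*

- *If $j\le3$ and $n\le14-2j$, then $Z\phi=O(1)$. If also $n>j$, then $Z\phi=O(\mathring\epsilon)$.*
- *If $j\le2$ and $n\le12-2j$, then $Z\mu=O(1)$. If also $Z$ contains $Y$ or two factors $L$, then $Z\mu=O(\mathring\epsilon)$.*
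- *If $j\le1$ and $n\le13-2j$, then $Z\operatorname{tr}\chi=O(\mathring\epsilon)$. The same holds for the corresponding $\ell_{t,u}$-projected Lie derivatives of $\chi$ and of $\chi^\#$ (that is, $\chi$ with one index raised).*

*Furthermore, for $j\le2$,*
$$L\breve X^j\mu=\tfrac12\breve X^j(G_{LL}\breve X\Psi)+O(\mathring\epsilon),\qquad L\breve X^j(G_{LL}\breve X\Psi)=O(\mathring\epsilon). \tag{7.3}$$

**(b) Transport inequalities.** *Let $N\le18$, and let $Z$, $Z'$ be strings of lengths $N+1$, $N$ that contain $L$. If they do not contain $\breve X$, then*
$$|ZL^i|+|Z'\operatorname{tr}\chi|\lesssim|\mathscr P^{[1,N+1]}\Psi|+\mathring\epsilon|\mathscr P^{[1,N]}\gamma|,$$
$$|Z\mu|\lesssim|\mathscr Z_*^{[1,N+1];1}\Psi|+|\mathscr P^{[1,N]}\gamma|+\mathring\epsilon|\mathscr P_*^{[1,N]}\mu|\qquad(N\ge1).$$
*If they contain $\breve X$ at most once, then*
$$|ZL^i|+|Z'\operatorname{tr}\chi|\lesssim|\mathscr Z_*^{[1,N+1];1}\Psi|+|\mathscr Z_*^{[1,N];1}\gamma|+\mathring\epsilon|\mathscr P_*^{[1,N]}\mu|.$$

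**(c) $L^2$ estimates.** *We have*
$$\mathbb N_{14}(t,u)\le C\mathring\epsilon,\qquad \mathbb N_{18}(t,u)\le C\mathring\epsilon\,\mu_\star^{-9/4}(t,u).$$

*Proof of (a).* By (R1), the functions $Z\phi$, $Z\mu$, $Z\operatorname{tr}\chi$ are sums of monomials whose order and weight are at most $(n,j)$, $(n,j+1)$, $(n+1,j)$ respectively. Modulo small monomials, (R2) shows that $Z$ acts as zero if it contains $Y$, and as $\partial_u^j\partial_t^{n-j}$ otherwise. Proposition 4.1 with $\varepsilon=C\mathring\epsilon$ now gives the scalar bounds, including (7.3).

For a vectorfield $V\in\{L,Y,\breve X\}$ we have $[V,\partial_y]=-(\partial_yV^y)\partial_y$. So the projected Lie derivative acts on the single component of $\chi$ as $V+2\partial_yV^y$, and on that of $\chi^\#$ as $V$. The same count of order and weight applies.

*Proof of (b).* Since $\eta=-g_{2\beta}L^\beta/g_{1\beta}L^\beta$, each $f$ is a smooth function of $\gamma$. With $P$ standing for $L$ or $Y$, (2.3), (2.4) and (2.6) give
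$$L\gamma=fP\Psi,\qquad L\mu=f\breve X\Psi+\mu fP\Psi,\qquad \operatorname{tr}\chi=fP\gamma,$$
$$[L,Y]=f(P\gamma)Y,\qquad [L,\breve X]=(f\breve X\gamma+\mu fP\gamma)Y.$$
In $Z\gamma$ or $Z\mu$, move one factor $L$ to the right end of $Z$, insert these identities, and expand by the Leibniz rule. Call a factor *good* if it has the form $\mathscr Z_*\gamma$ or $\mathscr P_*\mu$. The other factors are $f$, $\breve X\gamma$, $\mu$ and $L\mu$, which are bounded. The identities show the following.

- Every product has a good factor, and only a string applied to $\Psi$ can have length $N+1$.
- A factor $\mathscr P_*\mu$ is always accompanied by a good factor involving $\gamma$.
- If $Z$ does not contain $\breve X$, then $Z\gamma$ involves neither $\mu$ nor $\breve X$, and each of its products either has two good factors or has the form $f\mathscr P^{N+1}\Psi$. In $Z\mu$, the vectorfield $\breve X$ then falls only on $\Psi$.

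Keep the longest good factor. Any other good factor has length $\le9$ and is $O(\mathring\epsilon)$ by (a). This proves the bounds for $ZL^i$ and $Z\mu$.

Finally, $Z'\operatorname{tr}\chi$ equals $fZ'P\gamma$, which we have just estimated, plus products of factors of length $\le N$. These products have a good factor, and they have two if $\breve X$ is absent.

*Proof of (c).* By (R1) and (R2), the quantities (7.1) are sums of small monomials of weight $\le1$ and order $\le N+1$. A jet of $\eta$ of order $N+1$ occurs only in $\mathscr P^N\operatorname{tr}\chi$, and it has the form $\partial_yD^I\eta$. By Corollary 4.2, these quantities are $O(|\mathcal S_{15}|)$ if $N=14$ and $O(\mathcal A+\mathcal B)$ if $N=18$. By (b), the same holds for (7.2). Now use Corollary 6.3 and (6.4), noting that $\tau\ge\mu_\star(t_1,u_1)/C_1$ on $[0,t_1]$.

It remains to estimate the integral over $\mathcal P_u^t$. We have
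$$|\mathscr P^{[1,N+1]}\Psi|\lesssim|D^{[1,N+1]}\Psi|+|D^{[1,N]}\eta|.$$
For $N=14$, use (6.5) and Corollary 6.3. For $N=18$, the flux in (6.3) controls $D^{19}\Psi$, while (6.5) and (6.4) control $D^{[1,18]}\Psi$ and $D^{[1,17]}\eta$. For $|I|=18$, we use $\eta_u=-J_y$ and integrate by parts in $y$:
$$\int_{\ell_{t,u}}(D^I\eta)^2=2\int_{\Sigma_t^u}(\partial_yD^I\eta)\,D^IJ\lesssim\|\mathcal B\|_{L^2(\Sigma_t^u)}\|\mathcal S\|_{L^2(\Sigma_t^u)}\lesssim\mathring\epsilon^2\tau^{-4}.$$
Here $D^IJ=O(|\mathcal S|)$ by (R2) and Corollary 4.2. This completes the proof. ∎

**Remark 7.2 (Relation to the original statement).** The measures used in [SHLW] differ from ours by the factor $\sigma^{-1}\approx1$.

Their energies, fluxes and spacetime integrals of order $\le N$ are integrals of $|L\mathscr P^{[1,N]}\Psi|^2$, $|Y\mathscr P^{[1,N]}\Psi|^2$ and, on $\Sigma_t^u$, $|\breve X\mathscr P^{[1,N]}\Psi|^2$, with bounded weights. They are therefore $\lesssim\mathbb N_N^2$. Their norms of $\mu$, $L^i$ and $\operatorname{tr}\chi$ are also controlled by $\mathbb N_N$.

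For these quantities they assert the bound $C\mathring\epsilon$ when $N\le12$, and bounds $C\mathring\epsilon\mu_\star^{-\kappa}$ with $\kappa\ge N-12.6$ when $13\le N\le18$. These follow from (c), because $N-12.6>9/4$ for $N\ge15$.

When $\mathring\alpha=\mathring\epsilon$, their pointwise and $L^\infty$ estimates are instances of (2.6), (a), (b) and the bounds on $\Psi$ and $L^i$ in Theorem 8.2, or follow from these by integration along $L$.

## 8. The Stable Shock Formation Theorem

In this section, we close the bootstrap and prove the main result.

### 8.1. Continuation criteria

We use the following classical facts; see [HKM]. Smooth, compactly supported data for (1.1) with $|\Psi|\le3\alpha_0$ launch a smooth solution, for a time bounded below in terms of their $H^3\times H^2$ norm. Classical solutions are unique in domains of dependence.

**Lemma 8.1 (Continuation).** *The solution is regular for a short time. If it is regular on $[0,T)$ with $T\le T_0$, satisfies (3.3), and has $\inf\mu>0$, then it is regular on a longer interval.*

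*Proof.* By Proposition 4.1 and $\inf J>0$, the rectangular derivatives of $\Psi$ of order $\le3$ are uniformly bounded. So are the $C^3$ norms of the curves $x=h(t,U_0,y)$. At a time close to $T$, extend $(\Psi,\partial_0\Psi)$ across this curve to smooth, compactly supported data with $|\Psi|\le3\alpha_0$ and uniformly bounded $H^3\times H^2$ norm. The resulting solution exists beyond time $T$. It continues $\Psi$, because the boundary $\{u=U_0\}$ is null.

The characteristics of $h_t=\lambda(\Psi,h_y)$ are null geodesics of a metric that is now smooth beyond $T$, so they continue too. They define a smooth function $h$ as long as $\partial y/\partial\vartheta>0$. This inequality persists beyond $T$, since $L\ln(\partial y/\partial\vartheta)=v_y$ is bounded on $[0,T)$. The inequality $J>0$ persists as well.

The same construction started at $t=0$ gives the first claim. ∎

### 8.2. The main theorem

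**Theorem 8.2 (Stable shock formation).** *Assume (1.2). Let the data for (1.1) belong to $H^{19}\times H^{18}$, be supported in $\Sigma_0^1$, and satisfy (3.1) and (3.2). Assume that $\mathring\epsilon$ is sufficiently small in terms of $g$, $\mathring\delta$ and $\mathring\delta_*^{-1}$. For $U_0\in(0,1]$, let $T_{U_0}$ be the classical lifespan in the region determined by the data on $\{x\ge1-U_0\}$. The following hold, with constants independent of $U_0$.*

**Dichotomy.** *Exactly one of these cases occurs.*

- **I)** *$T_{U_0}>2\mathring\delta_*^{-1}$, and $\mu_\star(\cdot,U_0)$ has a positive lower bound on $[0,2\mathring\delta_*^{-1}]$.*
- **II)** *$T_{U_0}\le2\mathring\delta_*^{-1}$, and $T_{U_0}=\sup\{t:\inf_{s<t}\mu_\star(s,U_0)>0\}$.*

*For $U_0=1$, case II occurs, and*
$$T_1=\{1+O(\mathring\alpha)+O(\mathring\epsilon)\}\,\mathring\delta_*^{-1}.$$

**Estimates.** *Consider $t\le2\mathring\delta_*^{-1}$ in case I, and $t<T_{U_0}$ in case II. The map $(t,u,\vartheta)\mapsto(t,x,y)$ is a $C^{1,1}$ diffeomorphism onto its image, and all the estimates of Proposition 7.1 hold. Moreover, $\Psi$, $g_{\alpha\beta}-g_{\alpha\beta}(0)$, $L^i-\delta_1^i$ and $X^i+\delta_1^i$ are $O(\mathring\alpha+\mathring\epsilon)$.*

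**The singularity in case II.** *For $\phi\in\{\Psi,L^i,g_{\alpha\beta}\}$, the functions*
$$\mathscr Z^{\le9;1}\phi,\quad \mathscr Z^{\le4;2}\phi,\quad \breve X^3\phi,\quad \mathscr P^{\le9}\mu,\quad \mathscr Z^{\le2;1}\mu,\quad \breve X^2\mu$$
*extend to $t=T_{U_0}$ as bounded continuous functions of $(t,u,\vartheta)$. The function $\mu$ vanishes somewhere at that time. We have $|X\Psi|\le C/\mu$ everywhere, and*
$$|X\Psi|\ge\frac{\mathring\delta_*}{4|G_\flat|}\,\frac1\mu\qquad\text{wherever }\mu\le\tfrac14. \tag{8.1}$$
*Thus $X\Psi$ blows up like $1/\mu$ at the zeros of $\mu$, and is finite at all other points.*

*Proof.* **Step 1: closing the bootstrap for smooth data.** Fix $\varepsilon$ small enough for Sections 4–6. Then take $\mathring\epsilon$ so small that $C\mathring\epsilon\le\varepsilon/2$ in Lemma 3.2 and Corollary 6.3. Let $T$ be the supremum of the times $T'\le T_0$ such that the solution is regular and satisfies (3.3) on $[0,T')$. By Lemmas 3.2 and 8.1, $T>0$. By Corollary 6.3, Lemma 8.1 and continuity,
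$$\text{either }T=T_0\quad\text{or}\quad\inf_{t<T}\mu=0. \tag{8.2}$$

Proposition 7.1 holds on $[0,T)$. We have $W=O(\mathring\alpha+\mathring\epsilon)$, which gives the stated bounds on $\Psi$, $g$, $L$ and $X$. The map $(t,u,\vartheta)\mapsto(t,u,y)$ is the flow of $L$, and the map $(t,u,y)\mapsto(t,h,y)$ is a diffeomorphism because $h_u<0$. Both have bounded second derivatives by Proposition 4.1.

**Step 2: the shock.** Each function listed in the theorem has a bounded $L$-derivative by Proposition 7.1(a). Since $L$ is the time derivative in geometric coordinates, each extends continuously to $t=T$. The bound $|X\Psi|\le C/\mu$ is the statement $\breve X\Psi=O(1)$.

By (7.3), along each integral curve of $L$,
$$\mu(t)=\mu(0)+\tfrac t2[G_{LL}\breve X\Psi](0)+O(\mathring\epsilon)=\mu(0)+\tfrac t2[G_{LL}\breve X\Psi](t)+O(\mathring\epsilon). \tag{8.3}$$
Here $\mu(0)=1/\nu=1+O(\mathring\alpha)$ and $|\mu(0)-1|\le\frac18$.

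Suppose that $t\le2\mathring\delta_*^{-1}$ and $\mu(t)\le\frac14$. Then (8.3) gives $\frac t2|G_{LL}\breve X\Psi|\ge\frac12$, and so $|G_{LL}\breve X\Psi|\ge\mathring\delta_*/2$. Since $|G_{LL}|\le2|G_\flat|$, this proves (8.1).

If $T>2\mathring\delta_*^{-1}$, we are in case I. Otherwise (8.2) shows that $\mu$ vanishes somewhere at time $T$. By (8.1), $\partial\Psi$ is then unbounded, so $T=T_{U_0}$ and we are in case II.

For $U_0=1$, (8.3) and (3.2) give
$$\mu_\star(t,1)=1-\mathring\delta_*t+O(\mathring\alpha)+O(\mathring\epsilon),$$
where the term $O(\mathring\alpha)$ is at most $\frac18$ in absolute value. This forces case II and gives the formula for $T_1$.

**Step 3: data in $H^{19}\times H^{18}$.** Approximate the data in this space by smooth data supported in $\Sigma_0^1$. Through the equations, the quantities in (3.1) and (3.2) are polynomials in the derivatives of the data, with coefficients smooth in $\Psi$ and total order $\le19$. So the parameters converge.

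Let $T^{(k)}$ be the times given by Step 1, and pass to a subsequence with $T^{(k)}\to T$. By Proposition 4.1 and the Arzelà–Ascoli theorem, a further subsequence of $(\Psi^{(k)},h^{(k)})$ converges in $C^2$ on compact subsets of $\{t<T\}$. The jets of weight $\le1$ and order $\le9$ converge uniformly as well.

Lemma 5.1 gives $\mu^{(k)}\gtrsim T^{(k)}-t$. The limit therefore has $\mu>0$, and by uniqueness it is the classical solution. If $T<T_0$, then $\mu_\star^{(k)}(t,U_0)\le C_1(T^{(k)}-t)$ for large $k$. Hence (8.2) holds for the limit.

In each product occurring in Section 7, all factors but at most one converge uniformly, and the remaining one converges weakly. So the Leibniz identities behind Proposition 7.1(b) remain valid, and the bounds (a) and (c) pass to the limit by weak lower semicontinuity. The rest of Steps 1 and 2 applies to the limit without change. ∎
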